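\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\bf GLOBAL WELL-POSEDNESS FOR FIFTH AND HIGHER ORDER KDV TYPE EQUATIONS WITH LOCALIZED DATA IN $H^s$, $s>-1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study KdV type equations of any odd order $n\ge5$, without assuming integrability. If the equation conserves the $L^2$ norm, then every real compactly supported datum in $H^s$, $s>-1$, has a unique global solution. The solution is smooth for $t>0$ and depends continuously on the datum. Compact support can be replaced by mild decay on the left and exponential decay on the right. For arbitrary coefficients we prove local well-posedness in $H^{-1}\cap\FL^{s,p}$ for $p>n-1$ and $s>-1+\frac{n-2}{2p}$, and hence for almost every randomization of any datum in $H^s$, $s>-1$. The index $-1$ is optimal at every order: unless one coefficient vanishes, the flow map is discontinuous below it. The tools are a quadratic normal form, complex interpolation of the flow, and one-sided weighted estimates.
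\end{abstract}

\section{Introduction}

Let $n=2j+1$ with $j\ge2$. This paper is about rough real valued solutions of
\begin{align}\label{eq}
\begin{cases}
\p_tu-(-1)^j\p_x^nu+\p_xP(u)=0,\qquad x\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{align}
where $P(u)$ is a real linear combination of the monomials
\begin{align*}
\prod_{i=1}^k\p_x^{a_i}u,\qquad k\ge2,\quad a_1+\dots+a_k=n+1-2k .
\end{align*}
These equations are invariant under the scaling $u\mapsto\lambda^{-2}u(\lambda^{-n}t,\lambda^{-1}x)$. They include the KdV hierarchy, but most of them are not integrable. For $n=5$ we obtain the water wave model
\begin{align}\label{5th}
\p_tu-\p_x^5u+c_1\p_x(u^3)+c_2\p_x(\p_xu)^2+c_3\p_x(u\p_x^2u)=0 .
\end{align}
Two features of $P$ will matter. The first is the number $\gamma$ defined by $\int P_2(\varphi)\,dx=\gamma\int(\p_x^{j-1}\varphi)^2dx$, where $P_2$ is the quadratic part of $P$. The second is the condition
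\begin{align}\label{cons}
\int P(\varphi)\,\p_x\varphi\,dx=0\quad\text{for all }\varphi\in C_c^\infty(\R),
\end{align}
which says that the $L^2$ norm is conserved. Every Hamiltonian equation $P=\delta H/\delta u$ satisfies it. For \eqref{5th} we have $\gamma=c_2-c_3$, and \eqref{cons} means $c_3=2c_2$.

Let us recall what is known. With the help of integrability, Bringmann, Killip and Visan \cite{BKV} proved global well-posedness in $H^{-1}$ for the fifth order member of the KdV hierarchy, and expected this to be optimal. Klaus, Koch and Liu \cite{KKL} reached $H^{-1}$ for the whole hierarchy. Without integrability, the results require much more regularity. Kenig and Pilod \cite{KP1} and Guo, Kwak and Kwon \cite{GKK} solved \eqref{5th} in $H^2$, globally in the Hamiltonian case. For general $n$, Kenig and Pilod \cite{KP2} proved local existence and uniqueness in $C([0,T];H^s)$ for $s>4j-9/2$. We call the solutions in $C([0,T];H^\infty)$ \emph{classical}; they are unique by \cite{KP2}.

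Other classes of data have also been used, starting with the weighted spaces of Kenig, Ponce and Vega \cite{KPV}. Takamori Kato \cite{Ka} put a weight on the low frequencies. He solved \eqref{5th} locally down to $s=-1/4$, and globally for $s\ge1$ under a condition on the coefficients. In the Fourier--Lebesgue spaces, with norm
\begin{align*}
\|\varphi\|_{\FL^{s,p}}:=\|\la\xi\ra^s\widehat\varphi\|_{L^p},\qquad\la\xi\ra:=(1+\xi^2)^{1/2},
\end{align*}
Gr\"unrock \cite{Gr} solved \eqref{eq} locally for $2j\le p<\infty$ and $s>j-\frac32-\frac1{2j}+\frac{2j-1}{2p}$. Recently Chapouto, Correia and Ramos \cite{CCR} found the sharp range in these spaces for the third order equation. Carneiro \cite{Ca} adapted their method to \eqref{5th} and obtained local well-posedness for $p>4$ and $s>\max\{-\frac12-\frac1p,-\frac23+\frac1p,-1+\frac4p\}$. For compactly supported data in $H^s$ this requires $s>-7/12$.

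There are three obstacles to reaching $H^{-1}$ without integrability. First, because of the interaction of high and very low frequencies, the flow map is in general not $C^2$ on any $H^s$ \cite{Pi}. Secondly, because of a resonant cubic interaction, it is in general not $C^3$ below $s=-1/4$ even with a low frequency weight \cite{Ka}. Thirdly, no coercive conservation law below $L^2$ is available. The first two obstacles come from data whose Fourier transform concentrates on very short intervals. We exclude such concentration by working in
\begin{align*}
X^{s,p}:=H^{-1}\cap\FL^{s,p},
\end{align*}
where
\begin{align}\label{range}
n-1<p\le\infty,\qquad s>-1+\frac{n-2}{2p}.
\end{align}

\begin{thm}\label{thm_loc}
Assume \eqref{range}. Then \eqref{eq} is locally well-posed in $X^{s,p}$. More precisely, for every ball of $X^{s,p}$ there are $T>0$ and an analytic map $u_0\mapsto u$ from the ball to $L^\infty([-T,T];X^{s,p})$ with the following properties. The function $u$ solves \eqref{eq}, it is continuous in $t$, and it is the limit of the classical solutions with mollified data. If $\gamma=0$, the same holds with $\FL^{s,p}$ in place of $X^{s,p}$.
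\end{thm}

When $p=\infty$, the continuity in $t$ and the limit are understood with any $s'<s$ in place of $s$. The products in $\p_xP(u)$ are defined by absolutely convergent convolutions of space-time Fourier transforms.

Our main result overcomes the third obstacle.

\begin{thm}\label{thm_glo}
Assume \eqref{cons} and \eqref{range}. Let $\beta_0>0$, and let $u_0$ be real with
\begin{align}\label{data}
\|u_0\|_{H^s}+\|u_0\|_{\FL^{s,p}}+\|e^{\beta_0x}u_0\|_{H^s}<\infty .
\end{align}
Then there is exactly one real solution $u\in C^\infty((0,\infty)\times\R)$ which agrees with the solution of Theorem~\ref{thm_loc} for small $t>0$ and has the following property. For all $0<t_1<T$ there are $\beta,C>0$ such that, for all $R\ge1$,
\begin{align}\label{class}
\sup_{t_1\le t\le T}\int_{-R}^\infty(1+e^{2\beta x})u^2dx+\int_{t_1}^T\!\!\int_{-R}^\infty(R^{-1}+e^{2\beta x})(\p_x^ju)^2dxdt\le CR^{1/j}.
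\end{align}
The map $u_0\mapsto u$ is continuous from the norm \eqref{data} to $C^\infty((0,\infty)\times\R)$.
\end{thm}

The next theorem shows that these results cannot be extended below $H^{-1}$.

\begin{thm}\label{thm_ill}
Let $\gamma\ne0$ and $0<T\le1$. There is a sequence of real data in $C_c^\infty((0,1))$ such that

(i) it tends to $0$ in $H^s$ for all $s<-1$, and in $\FL^{s,p}$ for all $2<p\le\infty$ and $s\le-\frac12-\frac1p$;

(ii) the classical solutions exist on $[0,1]$ and do not tend to $0$ in $\mathcal D'((0,T)\times\R)$.
\end{thm}

The examples in the Appendix and the embedding $\FL^{s,p}\subset H^{-1}$ for $s>-\frac12-\frac1p$ give the following consequences.

\begin{cor}
(i) Let $s>-1$. Theorem~\ref{thm_loc} applies whenever $\la x\ra^{1/2}u_0\in H^s$. It also applies, almost surely, to the randomization in Example 3 of an arbitrary element of $H^s$.

(ii) Assume \eqref{cons} and let $s>-1$. Then \eqref{eq} is globally well-posed, in the sense of Theorem~\ref{thm_glo}, for $(\la x\ra^{1/2}+e^{\beta_0x})u_0\in H^s$. This includes all compactly supported data in $H^s$. The theorem also applies to finite measures with $\int e^{\beta_0x}d|u_0|<\infty$.

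(iii) If $\gamma\ne0$ and $n\le p\le\infty$, then \eqref{eq} is locally well-posed in $\FL^{s,p}$ if and only if $s>-\frac12-\frac1p$.
\end{cor}

\noindent\textbf{Remark.} (i) The KdV hierarchy has $\gamma\neq0$, so Theorem~\ref{thm_ill} confirms that \cite{BKV} and \cite{KKL} are optimal. For the third order equation this is due to Molinet \cite{Mo}. For $n=5$ and $p\ge12$, the positive part of (iii) is due to Carneiro \cite{Ca}.

(ii) For compactly supported data, the endpoint $s=-1$ remains open. We also do not prove that the global solution stays in $H^{-1}(\R)$. Its growth as $x\to-\infty$ is controlled by \eqref{class}.

\vspace{0.5em}

We now describe the method. Put $D:=-i\p_x$, $L:=\p_t-iD^n$ and $U(t):=e^{itD^n}$, so that \eqref{eq} reads $Lu+\p_xP(u)=0$. Let $q(\xi_1,\xi_2)$ be the symmetric symbol of $P_2$, and put
\begin{align*}
\xi=\xi_1+\xi_2,\qquad\Omega:=\xi^n-\xi_1^n-\xi_2^n,\qquad b:=\frac{\xi q}{\Omega}\,\mathbf 1_{\{|\xi_1|,|\xi_2|\ge1\}} .
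\end{align*}
Let $B$ and $P_2^h$ be the bilinear operators with symbols $b$ and $q\mathbf 1_{\{|\xi_1|,|\xi_2|\ge1\}}$. Since $LB(w,w)=2B(w,Lw)-\p_xP_2^h(w)$, the substitution $u=w+B(w,w)$ gives
\begin{align}\label{nf}
\begin{split}
Lu+\p_xP(u)&=Lw+2B(w,Lw)+G(w),\\
G(w)&:=\p_xP\bigl(w+B(w,w)\bigr)-\p_xP_2^h(w).
\end{split}
\end{align}
For $n=3$ this is the transformation of \cite{CCR}. In \cite{CCR} and \cite{Ca} the new equation is expanded into an infinite series. We instead take $F=Lw$ as the unknown, in a space on which $B(w,\cdot)$ is bounded. Only finitely many terms then occur, for any $n$.

Let $X$ denote $X^{s,p}$, or also $\FL^{s,p}$ if $\gamma=0$. Put $\|f\|_{\hat X}:=\|\mathcal F^{-1}f\|_X$, and write $\widetilde w$ for the space-time Fourier transform. We define
\begin{align*}
\|w\|_Z&:=\bigl\|\sup_\tau\,\la\tau-\xi^n\ra^{1+\e}|\widetilde w(\tau,\xi)|\bigr\|_{\hat X},\\
\|F\|_W&:=\bigl\|\sup_\tau\,(\la\xi\ra^n+|\tau|)^{\e}|\widetilde F(\tau,\xi)|\bigr\|_{\hat X},
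\end{align*}
with essential suprema. The function of $\xi$ inside each norm is called the \emph{profile}. Functions in these spaces may be complex valued.

\begin{prop}\label{prop_key}
Assume \eqref{range} and let $\e>0$ be small. Then
\begin{align}\label{BE}
\|B(\varphi_1,\varphi_2)\|_X\lesssim\|\varphi_1\|_X\|\varphi_2\|_X,\qquad\|B(w,F)\|_W\lesssim\|w\|_Z\|F\|_W,
\end{align}
and $G$ is a finite sum of bounded $m$-linear maps $Z^m\to W$ with $m\ge2$.
\end{prop}

The proof uses frequency-restricted estimates in the spirit of Correia, Oliveira and Silva \cite{COS}.

For the global result we do not propagate the $X$ norm. Waves of frequency $N$ move to the left with speed about $N^{2j}$. A datum in $H^{-1}$ which decays on the right therefore leaves mass $O(R^{1/j})$ in $\{x>-R\}$. A solitary wave of this mass has speed $O(R^{2/3})$, which is too slow to return from $x=-R$ in bounded time. We turn this into an a priori bound and a uniqueness theorem by means of one-sided weights. Such weights go back to Tosio Kato \cite{TK} and to Kruzhkov and Faminskii \cite{KF}; see also \cite{Fa}, \cite{GT}, and \cite{Ts} for KdV with measures as data. To pass from the Fourier analysis to the weighted estimates, we apply the three lines theorem to the flow map.

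We write $A\lesssim A'$ if $A\le CA'$, and $A\sim A'$ if also $A'\lesssim A$. The letters $N,N',N_l\ge1$ denote dyadic numbers, and $\Delta_N$ is the Fourier projection to $N\le\la\xi\ra<2N$. Section 2 collects linear and product estimates. Proposition~\ref{prop_key} is proved in Sections 3 and 4. Section 5 contains the weighted estimates, and Section 6 the proofs of the theorems.

\section{Preliminaries}

Fix $\psi\in C_c^\infty(\R)$ real with $\psi=1$ on $[-1,1]$. We define $\mathcal IF=\psi(t)\int_0^tU(t-t')F(t')dt'$ by
\begin{align*}
\widehat{\mathcal IF}(t,\xi):=\psi(t)e^{it\xi^n}\int\frac{e^{it\lambda}-1}{2\pi i\lambda}\widetilde F(\lambda+\xi^n,\xi)\,d\lambda .
\end{align*}

\begin{lem}\label{lem_lin}
We have $\|\psi U(t)\varphi\|_Z\lesssim\|\varphi\|_X$ and $\|\mathcal IF\|_Z\lesssim\|F\|_W$. Every $w\in Z$ can be written as
\begin{align}\label{super}
w(t)=\int e^{it\lambda}U(t)\varphi_\lambda\,d\lambda,\qquad\|\varphi_\lambda\|_X\lesssim\la\lambda\ra^{-1-\e}\|w\|_Z .
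\end{align}
In particular $U(-t)w(t)$ is bounded and continuous in $X$.
\end{lem}

\begin{proof}
The first bound is clear, and \eqref{super} is Fourier inversion in $t$. The second bound follows from $\la\tau-\xi^n\ra\lesssim\la\xi\ra^n+|\tau|$ and
\begin{align*}
\int|\lambda|^{-1}|\widehat\psi(\tau-\lambda)-\widehat\psi(\tau)|\la\lambda\ra^{-\e}d\lambda\lesssim\la\tau\ra^{-1-\e}.
\end{align*}
\end{proof}

When $m$ frequencies are present, we put $\xi=\sum\xi_l$ and $\Phi=\sum\xi_l^n$.

\begin{lem}\label{lem_red}
Let $\mathcal N$ be an $m$-linear multiplier in $x$ with symbol $M$. Let $w_l\in Z$ have profiles $f_l$, and put
\begin{align*}
T_N(\xi):=\sup_\alpha\int_{\{|\Phi-\alpha|\le1,\ N\le\max\la\xi_l\ra<2N\}}|M|\prod_{l=1}^mf_l(\xi_l)\,d\xi_1\cdots d\xi_{m-1}.
\end{align*}
Then $\|\mathcal N(w_1,\dots,w_m)\|_W\lesssim\sum_NN^{n\e}\|T_N\|_{\hat X}$.
\end{lem}

\begin{proof}
A convolution of $m$ copies of $\la\cdot\ra^{-1-\e}$ is $O(\la\cdot\ra^{-1-\e})$. Hence
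\begin{align}\label{conv}
|\widetilde{\mathcal N}(\tau,\xi)|\lesssim\int|M|\la\tau-\Phi\ra^{-1-\e}\prod f_l(\xi_l).
\end{align}
Split the range of $\Phi$ into unit intervals. The $N$th dyadic piece is at most
\begin{align*}
CT_N(\xi)\sum_{|k|\lesssim N^n}\la\tau-k\ra^{-1-\e}\lesssim T_N(\xi)N^{n\e}(N^n+|\tau|)^{-\e}.
\end{align*}
\end{proof}

We often use the following fact. If $\Phi$ is a real polynomial of degree at most $n$ in one variable, then
\begin{align}\label{sub}
\bigl|\{|\Phi-\alpha|\le1,\ |\Phi'|\ge\lambda\}\bigr|\lesssim\lambda^{-1}.
\end{align}
Indeed, this set consists of boundedly many intervals on which $\Phi$ is monotone.

For the weighted estimates we need the spaces $S^r:=L_t^\infty H^r\cap L_t^2H^{r+j}$ on a bounded time interval.

\begin{lem}\label{lem_prod}
(i) Let $k\ge3$ and $\sum a_i+\frac{k-2}2\le2r$. If $c$ and all its derivatives are bounded, then
\begin{align}\label{prod}
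\Bigl|\int c\prod_{i=1}^k\p_x^{a_i}f_i\,dx\Bigr|\lesssim\sum_{i\ne i'}\|f_i\|_{H^r}\|f_{i'}\|_{H^r}\prod_{l\ne i,i'}\|f_l\|_{L^2}.
\end{align}

(ii) Let $k\ge2$ and $\sum_{i=1}^ka_i\le n+2-2k$, as for the monomials of $\p_xP$. Then \eqref{prod} holds for $\int cf_0\prod_{i=1}^k\p_x^{a_i}f_i$ with $r=j-\frac14$. Moreover, for $r\ge0$,
\begin{align}\label{prodS}
\Bigl|\iint f_0\prod_{i=1}^k\p_x^{a_i}f_i\,dxdt\Bigr|\lesssim\|f_0\|_{S^{-r-1/4}}\prod_{i=1}^k\|f_i\|_{S^r}.
\end{align}
\end{lem}

\begin{proof}
By the Leibniz rule we can absorb $c$ into one factor. The two largest frequencies are comparable. We estimate the other factors in $L^1_\xi$, which bounds the integral in (i) by
\begin{align}\label{dyad}
C\sum_{i\ne i'}\sum_{N\sim N'}N^{\sum a_l+\frac{k-2}2}\|\Delta_Nf_i\|_{L^2}\|\Delta_{N'}f_{i'}\|_{L^2}\prod_{l\ne i,i'}\|\Delta_{\lesssim N}f_l\|_{L^2}.
\end{align}
This proves (i). In (ii) there are $k+1$ factors, and the exponent of $N$ is at most $2j+\frac52-\frac{3k}2\le2j-\frac12$. For \eqref{prodS}, put the two highest factors in $L^2_t$ and the others in $L^\infty_t$. If $f_0$ is one of the two, we get the factor $N^{-1/4}$. Otherwise we use $\|\Delta_{\lesssim N}f_0\|_{L^2}\lesssim N^{r+1/4}\|f_0\|_{H^{-r-1/4}}$ and get $N^{-r-1/4}$.
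\end{proof}

In particular, $\p_xP(u)$ is a well defined distribution when $u$ is locally in $S^0$.

\begin{lem}\label{lem_wlin}
Let $\beta>0$ and $0<t\le T$.

(i) If $v(t)=\int_0^tU(t-t')F(t')dt'$, where $F$ and $e^{\beta x}F$ lie in $L^1_tH^{-n}$, then
\begin{align*}
\|e^{\beta x}v\|_{S^r}\lesssim\sup\Bigl\{\Bigl|\iint e^{\beta x}Ff\,dxdt\Bigr|~;~\|f\|_{S^{-r}}\le1\Bigr\}.
\end{align*}

(ii) For $d>0$ and $a\ge0$, the kernel $\mathcal A_t$ of $U(t)$ satisfies $|\p_x^a\mathcal A_t(x)|\lesssim e^{-2\beta x}$ for $x\ge d$, uniformly in $t$.
\end{lem}

\begin{proof}
We have $e^{\beta x}U(t)e^{-\beta x}=e^{it(D+i\beta)^n}$ and $\operatorname{Re}\,i(\xi+i\beta)^n\le C-c\la\xi\ra^{2j}$. By the energy estimate, the backward adjoint problem with a source in $L^1_tH^{-r}$ or in $L^2_tH^{-r-j}$ has its solution in $S^{-r}$. Duality gives (i). For (ii), note that $\mathcal A_t(x)=t^{-1/n}\mathcal A_1(t^{-1/n}x)$. For every $\lambda>0$ the function $e^{\lambda x}\mathcal A_1$ is Schwartz, because its Fourier transform is $e^{i(\xi+i\lambda)^n}$.
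\end{proof}

\section{Proof of the bilinear estimates}

In this section and the next we put $\sigma:=s+1$ and $g_l:=f_l/\la\xi\ra$. Thus
\begin{align*}
\|f_l\|_{\hat X}\sim\|g_l\|_{L^2}+\|\la\xi\ra^\sigma g_l\|_{L^p},\qquad\sigma>\frac{n-2}{2p},
\end{align*}
where the first term is absent if $X=\FL^{s,p}$.

Since $n$ is odd, $|\Omega|\sim|\xi\xi_1\xi_2|(|\xi_1|+|\xi_2|)^{n-3}$. The polynomial $q$ is homogeneous of degree $n-3$, and $q(\xi_1,-\xi_1)=\gamma\xi_1^{n-3}$. Therefore
\begin{align}\label{b}
|b|\lesssim\frac1{\la\xi_1\ra\la\xi_2\ra},\qquad\text{and}\qquad|b|\lesssim\frac{|\xi|}{|\xi_1|+|\xi_2|}\,\frac1{\la\xi_1\ra\la\xi_2\ra}\quad\text{if }\gamma=0 .
\end{align}

\vspace{0.3em}

(I) Proof of \eqref{BE}. We first show that, for some $\delta>0$,
\begin{align}\label{b2}
\Bigl\|\la\xi\ra^\delta\int|b|f_1(\xi_1)f_2(\xi_2)d\xi_1\Bigr\|_{\hat X}\lesssim\|f_1\|_{\hat X}\|f_2\|_{\hat X}.
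\end{align}
Let $X=X^{s,p}$. The integral is at most $C\|g_1\|_{L^2}\|g_2\|_{L^2}$, which proves \eqref{b2} for $s<-1/p$. If $s\ge-1/p$, choose $s_1\in(-\frac12-\frac1p,-\frac1p)$. Both $X^{s,p}$ and $X^{s_1,p}$ are then Fourier--Lebesgue spaces. We apply the case $s_1$ together with $\la\xi\ra^{s-s_1}\lesssim\la\xi_1\ra^{s-s_1}+\la\xi_2\ra^{s-s_1}$.

Let $\gamma=0$ and $X=\FL^{s,p}$, and take $\delta<\min\{\sigma,1\}$. For $|\xi_1|\ge|\xi_2|$, \eqref{b} gives
\begin{align*}
\la\xi\ra^{s+\delta}|b|f_1f_2\lesssim\la\xi_1\ra^\sigma g_1\cdot\la\xi_2\ra^{\delta-1}g_2 .
\end{align*}
The last factor is in $L^1$ by H\"older's inequality, so Young's inequality gives \eqref{b2}.

The first estimate in \eqref{BE} follows. For the second, let $f_1,f_2$ be the profiles of $w,F$. For $A\ge1$ we have
\begin{align*}
\int\la\lambda\ra^{-1-\e}(A+|\tau-\lambda|)^{-\e}d\lambda\lesssim(A+|\tau|)^{-\e},
\end{align*}
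as one sees by splitting at $|\lambda|=(A+|\tau|)/2$. Hence
\begin{align*}
|\widetilde{B(w,F)}(\tau,\xi)|\lesssim\int|b|f_1f_2\,(\la\xi_2\ra^n+|\tau-\xi_1^n|)^{-\e}d\xi_1 .
\end{align*}
Since $\la\xi\ra^n+|\tau|\lesssim\la\xi\ra^n(\la\xi_2\ra^n+|\tau-\xi_1^n|)$, we conclude by \eqref{b2} if $n\e\le\delta$.

\vspace{0.3em}

(II) The quadratic part of $G$. By symmetry we may assume $|\xi_2|<1$ and $\la\xi_1\ra\sim\la\xi\ra\sim N$. The symbol is $O(N^{n-2})$. For fixed $\xi$, the set $\{|\Phi-\alpha|\le1\}$ has length $O(N^{1-n})$ by \eqref{sub}. H\"older's inequality gives
\begin{align*}
T_N\lesssim N^{-1+\frac{n-1}p}(f_1^p*f_2^p)^{1/p},
\end{align*}
with the usual change if $p=\infty$. If $\|f_l\|_{\hat X}\le1$, it follows that
\begin{align*}
\|\la\xi\ra^sT_N\|_{L^p}\lesssim N^{-1+\frac{n-1}p},\qquad\|\la\xi\ra^{-1}T_N\|_{L^2}\lesssim N^{-\frac12+\frac{n-2}p-\sigma}.
\end{align*}
Both exponents are negative by \eqref{range}, so Lemma~\ref{lem_red} applies for small $\e$.

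\vspace{0.3em}

We also record a bound on the local mass.

\begin{lem}\label{lem_mass}
Let $X=X^{s,p}$, $\|w\|_Z\le1$ and $u=w+B(w,w)$. Then $\int_0^1\int_{-R}^R|u|^2dxdt\lesssim R^{1/j}$ for $R\ge1$.
\end{lem}

\begin{proof}
Plancherel's theorem in $t$ gives $\|U(t)\varphi\|_{L^\infty_xL^2_t}\lesssim\||\xi|^{-j}\widehat\varphi\|_{L^2}$. We use this for $|\xi|>R^{1/(2j)}$, and the unitarity of $U(t)$ for the other frequencies. This gives
\begin{align*}
\|U(t)\varphi\|_{L^2([0,1]\times[-R,R])}\lesssim R^{1/(2j)}\|\varphi\|_{H^{-1}} .
\end{align*}
By \eqref{super}, the term $w$ satisfies the claim.

Next we show that $B(w,w)$ is bounded in $L^2([0,1]\times\R)$. For $|\xi|\le1$ this follows from \eqref{BE}. For fixed $|\xi|\ge1$ we have $|\p_{\xi_1}^2\Phi|\sim|\xi_1^{n-2}+\xi_2^{n-2}|\gtrsim1$, so $\int\la\tau-\Phi\ra^{-1-\e}d\xi_1\lesssim1$. Let $f$ be the profile of $w$ and $g=f/\la\xi\ra$. By \eqref{conv}, \eqref{b} and the Schwarz inequality,
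\begin{align*}
|\widetilde{B(w,w)}(\tau,\xi)|^2\lesssim\int g(\xi_1)^2g(\xi_2)^2\la\tau-\Phi\ra^{-1-\e}d\xi_1 .
\end{align*}
Now integrate in $\tau$ and $\xi$.
\end{proof}

\section{Proof of the multilinear estimates}

We begin with three frequencies. Let $N=N_1\ge N_2\ge N_3$, and let
\begin{align*}
\Gamma:=\{|\xi_1|\ge|\xi_2|\ge|\xi_3|,\ N_l\le\la\xi_l\ra<2N_l\text{ for }l=1,2,3\}.
\end{align*}
For $E\subset\Gamma$, let $\mu=\mu_{\xi,\alpha}^E$ be the measure $N^{n-2}d\xi_1d\xi_2$ on
\begin{align*}
E\cap\{\xi_1+\xi_2+\xi_3=\xi,\ |\Phi-\alpha|\le1\}.
\end{align*}
We write $|\mu|$ for its mass and put $K:=N_3+|\xi|$.

\begin{lem}\label{lem_geo}
The set $\Gamma$ is a union of $O(\log2N)$ sets $E$. For each of them there is $l\in\{2,3\}$ with $N_l\sim N_3$ such that
\begin{align}
|\mu|&\lesssim(N_2/N)^{1/2}(N_3/K)^{1/2},\label{geo1}\\
\Bigl\|\sup_\alpha\int|h(\xi_l)|\,d\mu\Bigr\|_{L^2_\xi}&\lesssim(N_2/N)^{1/2}\|h\|_{L^2}.\label{geo2}
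\end{align}
\end{lem}

\begin{proof}
We may assume that $N$ is large. By the \emph{density of $\xi_l$} we mean the density of the image of $\mu$ under the projection to $\xi_l$. To estimate it, we fix $\xi_l$ and apply \eqref{sub}. If $\xi_a,\xi_{a'}$ are the other two variables, the derivative of $\Phi$ along this line is $n(\xi_a^{n-1}-\xi_{a'}^{n-1})$.

To \emph{split by $\rho$ down to $A_0$} means to consider the sets $\{A<\rho\le2A\}$ with $A=2^kA_0$, $k\ge0$, and the last set $\{\rho\le A_0\}$, for which we put $A=A_0$.

\vspace{0.3em}

(I) $N_2\le2^{-10}N$. Take $l=3$. Here $K\sim N$ and the density of $\xi_3$ is $O(1/N)$. Hence $|\mu|\lesssim N_3/N$ and $\int|h|d\mu\lesssim N^{-1}N_3^{1/2}\|h\|_{L^2}$. Since $|\xi|\lesssim N$, both claims follow.

\vspace{0.3em}

(II) $N_2>2^{-10}N$ and $N_3\le2^{-20}N$. Take $l=3$.

(IIa) $\xi_1\xi_2<0$. Split by $|\xi_1+\xi_2|$ down to $N^{1-n}$. The density of $\xi_3$ is $O(1/A)$. On the last set this holds because $|\xi_1|\lesssim N$. Also $|\xi_3-\xi|\le2A$, so Young's inequality gives \eqref{geo2}. Since $K\lesssim N_3+A$, we have $|\mu|\lesssim\min\{1,N_3/A\}\lesssim N_3/K$.

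(IIb) $\xi_1\xi_2>0$. Split by $|\xi_1-\xi_2|$ down to $N^{-(n-2)/2}$. The density of $\xi_3$ is again $O(1/A)$. On the last set it is $O(N^{n-2}A_0)=O(1/A_0)$. Thus $|\mu|\lesssim N_3/A$. If instead we fix $\xi_1-\xi_2$ and vary $\xi_3$, the derivative of $\Phi$ has size $N^{n-1}$. So $|\mu|\lesssim A/N$ as well. The geometric mean of these two bounds gives \eqref{geo1}. Finally, \eqref{geo2} follows from
\begin{align*}
\int|h|d\mu\lesssim|\mu|^{1/2}A^{-1/2}\|h\|_{L^2}\lesssim N^{-1/2}\|h\|_{L^2}.
\end{align*}

(III) $N_2>2^{-10}N$ and $N_3>2^{-20}N$. Take $l=2$, and split by $|\xi_1|-|\xi_3|$ down to $N^{-(n-2)/2}$. The density of $\xi_2$ is $O(1/A)$. On the last set this holds because $\xi_1$ lies within $A_0$ of $\pm\xi_2$. Since $\xi=\xi_2\pm\xi_2\pm\xi_2+O(A)$, the variable $\xi_2$ lies within $O(A)$ of $\xi$, $-\xi$ or $\xi/3$. Hence $|\mu|\lesssim1$, and Young's inequality gives \eqref{geo2}.
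\end{proof}

\begin{lem}\label{lem_tri}
Let $\|f_l\|_{\hat X}\le1$ and $T(\xi):=\sup_\alpha\int g_1(\xi_1)g_2(\xi_2)g_3(\xi_3)\,d\mu$, where $E$ is one of the sets above. There is $\delta>0$ such that $\|K^\sigma T\|_{L^p}\lesssim N^{-\delta}$. If $X=X^{s,p}$, then also $\|T\|_{L^2}\lesssim N^{-\delta}$.
\end{lem}

\begin{proof}
We restrict $g_l$ to $\la\xi\ra\sim N_l$. Put
\begin{align*}
\sigma_0:=\min\Bigl\{\sigma,\frac12-\frac1{2p}\Bigr\},\qquad\delta:=2\sigma_0-\frac{n-2}p .
\end{align*}
Then $\delta>0$ by \eqref{range}. For $1\le r\le\infty$ and $h_l\ge0$, H\"older's inequality gives
\begin{align}\label{hol}
\int h_1h_2h_3\,d\mu\le|\mu|^{1-1/r}N^{(n-2)/r}(h_1^r*h_2^r*h_3^r)^{1/r}(\xi).
\end{align}
Take $r=p$. By \eqref{geo1} and $K\lesssim N$,
\begin{align*}
K^\sigma|\mu|^{1-1/p}\lesssim K^\sigma\Bigl(\frac{N_2N_3}{NK}\Bigr)^{\sigma_0}\lesssim N^{\sigma-2\sigma_0}(N_2N_3)^{\sigma_0}.
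\end{align*}
Since $\prod\|g_l\|_{L^p}\lesssim N^{-\sigma}(N_2N_3)^{-\sigma_0}$, the first claim follows.

For the second claim let $\{l,l'\}=\{2,3\}$, with $l$ as in Lemma~\ref{lem_geo}. Then $N_{l'}\sim N_2$. If $p=\infty$, we use \eqref{geo2} directly. If $p<\infty$, we write
\begin{align*}
\int g_1g_2g_3\,d\mu\le\Bigl(\int g_l\,d\mu\Bigr)^{1-2/p}\Bigl(\int g_l\,(g_1g_{l'})^{p/2}d\mu\Bigr)^{2/p}.
\end{align*}
We apply \eqref{geo2} to the first integral and \eqref{hol} with $r=2$ to the second. Note that \eqref{geo1} implies $|\mu|\lesssim N_2/N$, because $K\sim N$ when $N_2\ll N$. We obtain
\begin{align*}
\|T\|_{L^2}\lesssim N^{\frac{n-2}p}(N_2/N)^{1/2}\|g_l\|_{L^2}\|g_1\|_{L^p}\|g_{l'}\|_{L^p}\lesssim N^{\frac{n-2}p}(N_2/N)^{1/2}(NN_2)^{-\sigma_0}.
\end{align*}
This is $O(N^{-\delta})$, since $\sigma_0\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
It remains to treat the terms of $G$ of degree $m\ge3$. Each has the form $\p_x\prod_{i=1}^k\p_x^{a_i}v_i$, where $m-k$ of the $v_i$ equal $B(w,w)$ and the other $2k-m$ equal $w$. By \eqref{b}, its symbol satisfies
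\begin{align*}
\la\xi\ra^{-1}|M|\prod_{l=1}^mf_l\lesssim N^{n+1-2k}N^{2k-m}\prod_{l=1}^mg_l=N^{n-2}g_1g_2g_3\prod_{l=4}^mN^{-1}g_l .
\end{align*}
Order the frequencies so that $|\xi_1|\ge\dots\ge|\xi_m|$, and split the first three as in Lemma~\ref{lem_geo}. Fixing $\xi_4,\dots,\xi_m$ only shifts $\xi$ and $\alpha$. So $\la\xi\ra^{-1}T_N$ is bounded by $O((\log2N)^3)$ terms of the form
\begin{align*}
T*(N^{-1}g_4\mathbf 1_{\{\la\xi\ra<2N_3\}})*\dots*(N^{-1}g_m\mathbf 1_{\{\la\xi\ra<2N_3\}}).
\end{align*}
Each factor after $T$ is bounded in $L^1$ and supported in $|\xi|\le2N_3$. Lemma~\ref{lem_tri} therefore gives $\|T_N\|_{\hat X}\lesssim N^{-\delta/2}\prod\|f_l\|_{\hat X}$. We conclude by Lemma~\ref{lem_red}.
\end{proof}

\section{Proof of the weighted estimates}

Fix a smooth function $\chi$ with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$, and put $\chi_R(x):=\chi(x+R)$. We first show that decay on the right implies smoothness.

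\begin{lem}\label{lem_smooth}
Let $u$ be a complex valued solution of $Lu+\p_xP(u)=0$ on $(t_0,T)\times\R$, with $M:=\|e^{\beta x}\chi_{R+2}u\|_{S^0}<\infty$. For every $t_1\in(t_0,T)$ and every $m$,
\begin{align*}
\sup_{t_1\le t\le T}\|e^{\beta x}\chi_Ru(t)\|_{H^m}\le C(1+M)^C,
\end{align*}
where $C$ does not depend on $u$.
\end{lem}

\begin{proof}
Let $\eta_1,\eta_2,\eta_3$ be smooth cut-offs to right half-lines, each equal to $1$ near the support of the next. It suffices to bound $e^{\beta x}\eta_3u$ in $S^{r+1/4}$ on $(t'',T)$ by a polynomial in the $S^r$ norm of $e^{\beta x}\eta_1u$ on $(t',T)$, for $r\ge0$ and $t'<t''$. Take $\vartheta(t)$ vanishing near $t'$ and equal to $1$ for $t\ge t''$. Then
\begin{align*}
L(\vartheta\eta_2u)=\vartheta'\eta_2u-\vartheta\eta_2\p_xP(\eta_1u)+\vartheta[L,\eta_2]u .
\end{align*}
We apply Duhamel's formula. Lemma~\ref{lem_wlin} (i) handles the first term. It also handles the second, by \eqref{prodS} with the weight $e^{\beta x}$ placed on one factor. The third term is bounded in $L^\infty_tH^{-n}$, and its support is compact and lies strictly to the left of the support of $\eta_3$. By Lemma~\ref{lem_wlin} (ii), its contribution to $e^{\beta x}\eta_3u$ is bounded in $L^\infty_tH^m$ for every $m$.
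\end{proof}

In the rest of this section we assume \eqref{cons}. The symmetrized symbol of each homogeneous part of $u\p_xP(u)$ then vanishes when the sum of the frequencies is zero, so it is divisible by this sum. Hence $u\p_xP(u)=\p_xQ(u)$, where each monomial of $Q$ has $k\ge3$ factors and $2j+4-2k$ derivatives. We consider the regularized equation
\begin{align}\label{reg}
Lu+\p_xP(u)+\nu(t)D^{2j}u=0,
\end{align}
where $\nu$ is piecewise constant and $0\le\nu\le1$.

\begin{lem}\label{lem_kato}
Let $\omega>0$ be bounded, with $\omega'>0$ and $|\omega^{(a)}|\le A_a\omega'$ for all $a\ge2$. Let $u\in C_tH^\infty$ be a real solution of \eqref{reg}, and put $m_y:=\int_{y-2}^{y+2}u^2dx$. Then
\begin{align}\label{kato}
\frac d{dt}\int\omega u^2dx+\int\omega'(\p_x^ju)^2dx\le C\sum_{y\in\mathbb Z}\omega'(y)(1+m_y)^{2j/3}m_y,
\end{align}
where $C$ depends only on $P$ and the constants $A_a$.
\end{lem}

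\begin{proof}
Integration by parts gives
\begin{align*}
\frac d{dt}\int\omega u^2=-\int(n\omega'+2\nu\omega)(\p_x^ju)^2+\sum_{i<j}\int O(\omega')(\p_x^iu)^2+2\int\omega'Q(u).
\end{align*}
We split the last two terms by a smooth partition of unity at unit scale. On $I_y:=[y-2,y+2]$ we have $\omega'\sim\omega'(y)$. For any $\delta>0$, the quadratic terms contribute at most $\omega'(y)(\delta\|\p_x^ju\|_{L^2(I_y)}^2+C_\delta m_y)$. For a monomial of $Q$ we use \eqref{prod} with $r=j-\frac34(k-2)$, which lies in $(0,j)$. By interpolation and Young's inequality, its contribution is $\omega'(y)$ times at most
\begin{align*}
Cm_y^{(k-2)/2}\|u\|_{H^r(I_y)}^2\le\delta\|u\|_{H^j(I_y)}^2+C_\delta m_y^{1+2j/3}.
\end{align*}
We sum over $y$ and take $\delta$ small.
\end{proof}

\begin{prop}\label{prop_apr}
Let $t_0<t_1<T$, and let $u\in C([t_0,T];H^\infty)$ be a real solution of \eqref{reg}. Suppose that
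\begin{align}\label{hyp}
\int_{t_0}^{t_1}\!\!\int_{-R}^\infty(1+e^{2\beta x})u^2dxdt\le AR^{1/j}\quad\text{for all }R\ge1 .
\end{align}
Then \eqref{class} holds with a constant depending only on $P,A,\beta,t_0,t_1,T$.
\end{prop}

\begin{proof}
Put
\begin{align*}
\omega_R(x):=\int_{-\infty}^{x/R}\la y\ra^{-1-3/(2j)}dy,\qquad E_R(t):=\int\omega_Ru^2dx .
\end{align*}
These weights satisfy the hypothesis of Lemma~\ref{lem_kato} uniformly in $R\ge1$. Moreover $\omega_R'\lesssim R^{-1}\omega_R^{1+2j/3}$ and $\sum_y\omega_R(y)m_y\lesssim E_R$. So \eqref{kato} gives
\begin{align}\label{ode}
E_R'+\int\omega_R'(\p_x^ju)^2dx\le CR^{-1}(1+E_R)^{1+2j/3}.
\end{align}
Let $t_*:=(t_0+t_1)/2$. We have $\omega_R\lesssim\sum_{l\ge0}2^{-3l/(2j)}\mathbf 1_{\{x>-2^lR\}}$ and $\frac3{2j}>\frac1j$. By \eqref{hyp}, there is a time $t_R\in[t_0,t_*]$ with $E_R(t_R)\lesssim R^{1/j}$. At this time $(1+E_R)^{-2j/3}\gtrsim R^{-2/3}$. By \eqref{ode}, this quantity decreases by at most $C/R$ before time $T$. Hence, for all large $R$,
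\begin{align}\label{ER}
\sup_{t_*\le t\le T}E_R(t)+\int_{t_*}^T\!\!\int\omega_R'(\p_x^ju)^2dxdt\lesssim R^{1/j}.
\end{align}
In particular, on $[t_*,T]$ we have $m_y\lesssim1$ for $y\ge0$, and $m_y\lesssim\la y\ra^{1/j}$ for $y<0$.

Next take $\omega=e^{2\beta x}/(1+\kappa e^{2\beta x})$ with $\kappa>0$. On $[t_*,T]$, the right hand side of \eqref{kato} is at most $C(1+\int\omega u^2)$, uniformly in $\kappa$. By \eqref{hyp}, $\int e^{2\beta x}u^2\lesssim1$ at some time in $[t_*,t_1]$. We apply Gronwall's inequality from that time and let $\kappa\to0$. This bounds the terms in \eqref{class} that contain $e^{2\beta x}$. The other terms are then bounded by \eqref{ER}, since $\omega_R\gtrsim1$ for $x\ge-R$ and $\omega_R'\gtrsim R^{-1}$ for $|x|\le R$.
\end{proof}

\begin{prop}\label{prop_uni}
Let $u_1,u_2\in C^\infty((0,\infty)\times\R)$ be real solutions which satisfy \eqref{class} on every interval $[t_1,T]\subset(0,\infty)$. If they agree at one positive time, they agree at all later times.
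\end{prop}

\begin{proof}
Suppose that $v:=u_1-u_2$ vanishes at $t_1$, and fix $T>t_1$. By Lemma~\ref{lem_smooth} there is $\beta>0$ such that $e^{\beta x}\chi_Ru_i\in L^\infty([t_1,T];H^m)$ for all $R$ and $m$. Put $z_i:=\chi_{R+1}u_i$ and
\begin{align*}
M:=\sup_t\sum_i\|z_i\|_{L^2},\qquad h(t):=\sum_i\|z_i\|_{H^j}.
\end{align*}
By \eqref{class}, $M^2\lesssim R^{1/j}$ and $\int_{t_1}^Th^2dt\lesssim R^{1+1/j}$. For $x\ge-R$ we can write $P(u_1)-P(u_2)=\Pi v$. Here $\Pi$ is a linear differential operator whose coefficients are polynomials in $z_1,z_2$ and their derivatives. Then $v_R:=\chi_Rv$ satisfies
\begin{align}\label{vR}
Lv_R+\p_x\Pi v_R=F_R:=[L+\p_x\Pi,\chi_R]v,
\end{align}
and $F_R$ is supported in $-R\le x\le-R+1$.

\vspace{0.3em}

(I) An energy inequality. Let $\phi'$ have bounded derivatives and a positive lower bound, and suppose that $V:=e^\phi v_R$ is in $H^\infty$. Expanding $(\p_x-\phi')^n$, we get
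\begin{align*}
\int V\,(-1)^j(\p_x-\phi')^nV\,dx\le-n\int\phi'(\p_x^jV)^2dx+C\|V\|_{H^j}\|V\|_{H^{j-1}}.
\end{align*}
By Lemma~\ref{lem_prod} (ii),
\begin{align*}
\Bigl|\int Ve^\phi\p_x\Pi(e^{-\phi}V)dx\Bigr|\le C\bigl(\|V\|_{H^{j-1/4}}^2+h\|V\|_{H^j}\|V\|_{L^2}+h^2\|V\|_{L^2}^2\bigr).
\end{align*}
Interpolation and Young's inequality yield
\begin{align}\label{en}
\frac d{dt}\|V\|_{L^2}^2\le C(1+h^2)\|V\|_{L^2}^2+2\Bigl|\int e^{2\phi}v_RF_R\,dx\Bigr|.
\end{align}
The constant depends only on $M$ and the bounds on $\phi'$.

Given $\lambda>\beta$, take $e^\phi=e^{\lambda x}/(1+\kappa e^{(\lambda-\beta)x})$, so that $\beta\le\phi'\le\lambda$. We apply Gronwall's inequality and let $\kappa\to0$. This gives $e^{\lambda x}v_R\in L^\infty_tL^2$ for every $\lambda$. By interpolation, $e^{\lambda x}v_R\in L^\infty_tH^m$ for all $\lambda$ and $m$. So we may take $\phi=\lambda x$.

\vspace{0.3em}

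(II) The choice of $\lambda$. If $\phi=x$ and $M\le1$, the constant in \eqref{en} depends only on $P$. We apply this case to \eqref{vR} after the scaling $u\mapsto\lambda^{-2}u(\lambda^{-n}t,\lambda^{-1}x)$. For $\lambda\ge1$ with $\lambda^3\ge M^2$, the function $V=e^{\lambda x}v_R$ then satisfies
\begin{align*}
\frac d{dt}\|V\|_{L^2}^2\le C(\lambda^n+\lambda^{-2}h^2)\|V\|_{L^2}^2+2\Bigl|\int e^{2\lambda x}v_RF_R\,dx\Bigr|.
\end{align*}
Take $\lambda=R^{2/(5j)}$. Then $\lambda^3\ge M^2$ for large $R$, and
\begin{align*}
\int_{t_1}^T(\lambda^n+\lambda^{-2}h^2)dt\lesssim\lambda R\Bigl(\frac{\lambda^{2j}}R+\frac{R^{1/j}}{\lambda^3}\Bigr)=o(\lambda R).
\end{align*}
The commutator $[L,\chi_R]$ has order $2j$. Integration by parts and Lemma~\ref{lem_prod} (ii) thus give
\begin{align*}
\Bigl|\int e^{2\lambda x}v_RF_R\,dx\Bigr|\lesssim R^Ce^{-2\lambda(R-1)}h^2 .
\end{align*}
Since $V(t_1)=0$, we obtain $\|V(t)\|_{L^2}^2\le e^{-2\lambda R+o(\lambda R)}$. For fixed $x_0$ it follows that
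\begin{align*}
\|v(t)\|_{L^2(x_0,\infty)}^2\le e^{2\lambda|x_0|}\|V(t)\|_{L^2}^2\to0\qquad\text{as }R\to\infty .
\end{align*}
\end{proof}

\section{Proof of the main results}

We start with small data, which are allowed to be complex valued.

\begin{prop}\label{prop_small}
Assume \eqref{range}. There are $\rho>0$ and a holomorphic map $u_0\mapsto w$ from $\{\|u_0\|_X<2\rho\}$ to the unit ball of $Z$ such that $u=w+B(w,w)$ solves \eqref{eq} for $|t|<1$. If $\|u_0\|_X\le\rho$ and $\la D\ra^{a+1}u_0\in X$, then $\sup_t\|\p_x^au(t)\|_X$ is bounded in terms of $\|\la D\ra^{a+1}u_0\|_X$.
\end{prop}

\begin{proof}
By \eqref{BE}, the equation $w_0+B(w_0,w_0)=u_0$ has a unique small solution $w_0\in X$. Consider, for $F\in W$, the equation
\begin{align*}
F=-G(w)-2B(w,F),\qquad w:=\psi U(t)w_0+\mathcal IF .
\end{align*}
By Lemma~\ref{lem_lin} and Proposition~\ref{prop_key}, the right hand side is a bounded polynomial in $(w_0,F)\in X\times W$ without constant or linear terms. The contraction principle gives a unique small solution, which is holomorphic in $u_0$.

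The convolutions in \eqref{nf} converge absolutely. For $G(w)$ this was shown in Sections 3 and 4. For the other terms it follows from \eqref{b2} and
\begin{align*}
|\Omega|\le|\tau-\xi^n|+|\tau_1-\xi_1^n|+|\tau_2-\xi_2^n|,\qquad\tau=\tau_1+\tau_2 .
\end{align*}
We have $Lw=F$ for $|t|<1$, and $B(w,\cdot)$ commutes with multiplication by test functions of $t$. So \eqref{nf} shows that $u$ solves \eqref{eq}.

Finally, if $\la D\ra^{a+1}u_0\in X$, then $y\mapsto u_0(\cdot+y)$ is a $C^a$ curve in $X$. The solution map commutes with translations. The chain rule and Cauchy's estimates give the bound on $\p_x^au$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_loc}]
Under the scaling with $\lambda\ge1$, the $H^{-1}$ norm of the datum is multiplied by at most $\lambda^{-1/2}$. The $\FL^{s,p}$ norm is multiplied by at most $\lambda^{-1-1/p+\max\{0,-s\}}$. Both factors tend to $0$, so Proposition~\ref{prop_small} applies. The construction commutes with complex conjugation, so real data give real solutions. Continuity in $t$ follows from Lemma~\ref{lem_lin} and \eqref{BE}. Mollified data give classical solutions by the last part of Proposition~\ref{prop_small}. These converge to $u$ by the continuity of the solution map.
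\end{proof}

The next proposition links the local theory to Section 5.

\begin{prop}\label{prop_right}
Assume \eqref{range}, and let $X=X^{s,p}$, $0<\delta\le1$ and $0<\beta_0\le\frac12$. There is $\beta>0$ with the following property. Suppose that $\la D\ra^au_0\in X$ for all $a$, and that
\begin{align*}
\|\la D\ra^\delta u_0\|_X\le\rho,\qquad\|e^{\beta_0x}u_0\|_{H^{-1}}\le A .
\end{align*}
Then, for $0<t_0<1$, the solution satisfies $\sup_{t_0\le t\le1}\|e^{\beta x}u(t)\|_{L^2(0,\infty)}\le C(A,t_0)$.
\end{prop}

\begin{proof}
For $0\le\operatorname{Re}z\le1$, let $u^z$ be the solution with the complex datum
\begin{align*}
u_0^z:=\la D\ra^{\delta-3nz}u_0 .
\end{align*}
These data have norm at most $\rho$ in $X$. So $u^z(t)$ is holomorphic in $z$ and bounded in $H^{-1}$. Also $u^\theta=u$ for $\theta:=\delta/(3n)$.

Let $\operatorname{Re}z=1$. Then $\|\la D\ra^{3n}u_0^z\|_X\le\rho$, so $\|u^z(t)\|_{H^{2n}}\lesssim1$ by Proposition~\ref{prop_small}. We also have
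\begin{align*}
e^{\beta_0x}u_0^z=\bigl(1+(D+i\beta_0)^2\bigr)^{(\delta-3nz)/2}e^{\beta_0x}u_0,
\end{align*}
and hence $\|e^{\beta_0x}u_0^z\|_{L^2}\lesssim Ae^{C|z|}$. On a unit interval $I$, for $a<n$,
\begin{align*}
\|\p_x^au^z\|_{L^\infty(I)}\lesssim\|u^z\|_{L^2(I)}^{1-(a+1/2)/(2n)}
\end{align*}
by interpolation with the $H^{2n}$ bound. For each monomial of $\p_xP$, these exponents add up to more than $1$. Therefore $\|\p_xP(u^z)\|_{L^2(I)}\lesssim\|u^z\|_{L^2(I)}$.

Take $\omega=e^{2\beta_0x}/(1+\kappa e^{2\beta_0x})$, and treat the linear term as in Lemma~\ref{lem_kato}. We get $\frac d{dt}\int\omega|u^z|^2\lesssim\int\omega|u^z|^2$, uniformly in $\kappa$. Hence $\|e^{\beta_0x}u^z(t)\|_{L^2}\lesssim Ae^{C|z|}$ for $0\le t\le1$. Interpolating again with the $H^{2n}$ bound, we bound $e^{\beta_0x/2}\chi_3u^z$ in $L^\infty_tH^n\subset S^0$. Lemma~\ref{lem_smooth} now gives, for every $m$,
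\begin{align*}
\|e^{\beta_0x/2}\chi_1u^z(t)\|_{H^m}\le Ce^{C|z|},\qquad t_0\le t\le1,\quad\operatorname{Re}z=1,
\end{align*}
where $C$ depends on $A$, $t_0$ and $m$.

For $\varphi\in C_c^\infty$, consider the bounded holomorphic function
\begin{align*}
z\mapsto e^{z^2}\int e^{\beta_0zx/2}\chi_1u^z(t)\,\varphi\,dx
\end{align*}
on the strip. It is $O(\|\varphi\|_{H^1})$ on $\operatorname{Re}z=0$ and $O(\|\varphi\|_{H^{-m}})$ on $\operatorname{Re}z=1$. Put $\beta:=\theta\beta_0/2$. The three lines theorem gives
\begin{align*}
\Bigl|\int e^{\beta x}\chi_1u(t)\,\varphi\,dx\Bigr|\lesssim\|\varphi\|_{H^1}^{1-\theta}\|\varphi\|_{H^{-m}}^\theta .
\end{align*}
This functional extends to $H^1$ with the same bound. Taking $m\ge1/\theta$, we find $\|\Delta_N(e^{\beta x}\chi_1u(t))\|_{L^2}\lesssim N^{-\theta}$, and we sum over $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_glo}]
Uniqueness follows from Proposition~\ref{prop_uni}. For existence, choose $0<\delta\le1$ such that $(s-\delta,p)$ satisfies \eqref{range}, and put $X=X^{s-\delta,p}$. After scaling we may assume $\beta_0\le\frac12$ and $\|\la D\ra^\delta u_0\|_X\le\rho$.

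Let $u_{0,k}$ be mollifications of $u_0$ with a nonnegative compactly supported kernel. They converge to $u_0$ in $X$, and they satisfy the hypotheses of Proposition~\ref{prop_right} uniformly in $k$. Let $u_k$ be the corresponding classical solutions on $[0,1]$.

We continue $u_k$ to $t\ge1$ by solving \eqref{reg} with $\nu=1/k$. Since $\p_xP$ has order $2j-1$, this parabolic problem is locally solvable in $H^m$ for large $m$ by Duhamel's formula. The $L^2$ norm does not increase. By \eqref{dyad},
\begin{align*}
\Bigl|\int\la D\ra^{2m}u\;\p_xP(u)\,dx\Bigr|\le C(\|u\|_{L^2})\|u\|_{H^{m+j-1/4}}^2 .
\end{align*}
The dissipation absorbs this up to a multiple of $\|u\|_{H^m}^2$. Thus $u_k\in C([0,\infty);H^\infty)$.

Lemma~\ref{lem_mass} and Proposition~\ref{prop_right} give \eqref{hyp} for all $0<t_0<t_1\le1$, uniformly in $k$. By Proposition~\ref{prop_apr}, the $u_k$ satisfy \eqref{class} on every $[t_1,T]\subset(0,\infty)$, again uniformly in $k$. By the equation and Lemma~\ref{lem_prod}, $\p_tu_k$ is locally bounded in $L^1_tH^{-n}$. The Aubin--Lions lemma gives a subsequence which converges in $L^2_tH^{j-1/4}$ on compact subsets of $(0,\infty)\times\R$. By \eqref{prod} and dominated convergence, the limit $u$ solves $Lu+\p_xP(u)=0$. It satisfies \eqref{class}, and it equals the local solution on $(0,1]$. By Lemma~\ref{lem_smooth} and the equation, it is smooth for $t>0$.

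All these bounds are uniform on bounded sets of data. If a sequence of data converges in the norm \eqref{data}, the solutions therefore form a precompact set in $C^\infty((0,\infty)\times\R)$. Every limit point satisfies \eqref{class}. By Theorem~\ref{thm_loc}, it agrees for small $t$ with the solution for the limit datum. Proposition~\ref{prop_uni} identifies it for all $t$, which proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ill}]
We use the second Picard iterate, as in Bejenaru and Tao \cite{BT} and in \cite{Ka}. Take a real $\varphi\in C_c^\infty((1,2))$ with $\|\varphi\|_{L^2}=1$, and put
\begin{align*}
h_k(x):=k^{-1/2}\sum_{l=k+1}^{2k}2^{l/2}\varphi(2^lx),\qquad\phi_k:=\p_xh_k .
\end{align*}
The summands have disjoint supports, so $\|h_k\|_{L^2}=1$. Also $h_k^2$ converges weakly to the Dirac mass at $0$, and
\begin{align*}
|\widehat h_k(\xi)|\lesssim k^{-1/2}(2^k+|\xi|)^{-1/2}\la4^{-k}\xi\ra^{-1}.
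\end{align*}
Thus $\phi_k$ is bounded in $X^{-1/2,\infty}$ and tends to $0$ in $H^s$ for $s<-1$. Its norm in $\FL^{-1/2-1/p,p}$ is $O(k^{1/p-1/2})$ for $p>2$. This proves (i) for any fixed multiple of $\phi_k$.

For small $\delta>0$, Proposition~\ref{prop_small} shows that the solution with datum $\delta\phi_k$ has the form
\begin{align*}
u_k=\delta U(t)\phi_k+\delta^2v_k+O(\delta^3)\quad\text{in }L^\infty([0,1];H^{-1}),
\end{align*}
uniformly in $k$. Here $v_k$ is the second iterate:
\begin{align*}
\widehat v_k(t,\xi)=\frac1{2\pi}\int\frac{\xi\xi_1\xi_2\,q}{\Omega}\bigl(e^{it\xi^n}-e^{it(\xi_1^n+\xi_2^n)}\bigr)\widehat h_k(\xi_1)\widehat h_k(\xi_2)\,d\xi_1 .
\end{align*}
The fraction is bounded, so $\widehat v_k$ is uniformly bounded. Fix $\xi\ne0$. Bounded sets of $\xi_1$ contribute $o(1)$, because $\widehat h_k\to0$ uniformly. As $|\xi_1|\to\infty$, the fraction tends to $\gamma/n$ and $|\xi_1^n+\xi_2^n|\to\infty$. So, after integration against a test function of $t$, the second exponential contributes $o(1)$. Since $\widehat{h_k^2}(\xi)\to1$, the first one contributes $\frac\gamma ne^{it\xi^n}$ in the limit.

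By dominated convergence, $v_k\to\frac\gamma n\mathcal A_t$ in $\mathcal D'((0,T)\times\R)$, while $U(t)\phi_k\to0$. Choose a test function on which $\mathcal A_t$ does not vanish, and then fix $\delta$ small. The pairing of $u_k$ with this test function has modulus $\gtrsim\delta^2$ for all large $k$.
\end{proof}

\section{Appendix}

We give three classes of data. Let $s>-1$, so that \eqref{range} holds for all large $p$.

\vspace{0.5em}

\noindent\textbf{Example 1.} (Decaying data) Let $\la x\ra^{1/2}u_0\in H^s$. The operator $\la x\ra^{1/2}\la D\ra^s\la x\ra^{-1/2}\la D\ra^{-s}$ is pseudodifferential of order zero. Hence $\la\xi\ra^s\widehat u_0\in H^{1/2}(\R)$. By Sobolev's embedding, $u_0\in H^s\cap\FL^{s,p}$ for all $2\le p<\infty$.

\vspace{0.5em}

\noindent\textbf{Example 2.} (Measures) A finite measure has a bounded Fourier transform, so it lies in $H^{-3/4}\cap\FL^{-3/4,\infty}$. If $\int e^{\beta_0x}d|u_0|<\infty$, then \eqref{data} holds with $s=-3/4$ and $p=\infty$.

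\vspace{0.5em}

\noindent\textbf{Example 3.} (Random data) We randomize in physical space, as in Murphy \cite{Mu}. Take a real $\zeta\in C_c^\infty$ with $\sum_{k\in\mathbb Z}\zeta(\cdot-k)=1$. For $f\in H^s$, put $f_k:=\zeta(\cdot-k)f$ and $u_0:=\sum_k\pm f_k$, with independent fair signs. By Example 1 and translation invariance, $\|f_k\|_{\FL^{s,p}}\lesssim\|f_k\|_{H^s}$. The inequalities of Khinchin and Minkowski give, for $2\le p<\infty$,
\begin{align*}
\mathbb E\|u_0\|_{\FL^{s,p}}^p\lesssim\Bigl(\sum_k\|f_k\|_{\FL^{s,p}}^2\Bigr)^{p/2}\lesssim\|f\|_{H^s}^p .
\end{align*}
So $u_0\in H^s\cap\FL^{s,p}$ almost surely.

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006).

\bibitem{BKV} B. Bringmann, R. Killip and M. Visan, \emph{Global well-posedness for the fifth-order KdV equation in $H^{-1}(\R)$}, Ann. PDE 7 (2021).

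\bibitem{Ca} D. Carneiro, \emph{Local well-posedness for the fifth-order KdV equation in Fourier--Lebesgue spaces}, arXiv:2612.44677.

\bibitem{CCR} A. Chapouto, S. Correia and J. P. Ramos, \emph{Gauge transform for the Korteweg--de Vries equation and well-posedness below the $H^{-1}$-scale}, arXiv:2601.15060.

\bibitem{COS} S. Correia, F. Oliveira and J. D. Silva, \emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{Fa} A. V. Faminskii, \emph{The Cauchy problem for odd-order quasilinear equations}, Mat. Sb. 180 (1989).

\bibitem{GT} J. Ginibre and Y. Tsutsumi, \emph{Uniqueness of solutions for the generalized Korteweg--de Vries equation}, SIAM J. Math. Anal. 20 (1989).

\bibitem{Gr} A. Gr\"unrock, \emph{On the hierarchies of higher order mKdV and KdV equations}, Cent. Eur. J. Math. 8 (2010).

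\bibitem{GKK} Z. Guo, C. Kwak and S. Kwon, \emph{Rough solutions of the fifth-order KdV equations}, J. Funct. Anal. 265 (2013).

\bibitem{Ka} Takamori Kato, \emph{Well-posedness for the fifth order KdV equation}, arXiv:1011.3956.

\bibitem{TK} Tosio Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).

\bibitem{KP1} C. E. Kenig and D. Pilod, \emph{Well-posedness for the fifth-order KdV equation in the energy space}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{KP2} C. E. Kenig and D. Pilod, \emph{Local well-posedness for the KdV hierarchy at high regularity}, Adv. Differential Equations 21 (2016).

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Higher-order nonlinear dispersive equations}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem{KKL} F. Klaus, H. Koch and B. Liu, \emph{Well-posedness for the KdV hierarchy}, preprint (2023).

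\bibitem{KF} S. N. Kruzhkov and A. V. Faminskii, \emph{Generalized solutions of the Cauchy problem for the Korteweg--de Vries equation}, Mat. Sb. 120 (1983).

\bibitem{Mo} L. Molinet, \emph{A note on ill-posedness for the KdV equation}, Differential Integral Equations 24 (2011).

\bibitem{Mu} J. Murphy, \emph{Random data final-state problem for the mass-subcritical NLS in $L^2$}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{Pi} D. Pilod, \emph{On the Cauchy problem for higher-order nonlinear dispersive equations}, J. Differential Equations 245 (2008).

\bibitem{Ts} Y. Tsutsumi, \emph{The Cauchy problem for the Korteweg--de Vries equation with measures as initial data}, SIAM J. Math. Anal. 20 (1989).

\end{thebibliography}

\end{document}
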